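\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\S}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Subschemes invariant under Pfaff fields of any rank]
{Regularity bounds for subschemes invariant under Pfaff fields of any rank}
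\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\pr^n_k$ be a reduced subscheme of pure dimension $s$ and
regularity $r$, whose singular locus has regularity $\sigma$, and put
$\rho:=\max(0,\sigma-r+2)$. Cruz and Esteves proved that $r\leq m+1+\rho$ if
$X$ is arithmetically Cohen--Macaulay, subcanonical, and invariant under a
Pfaff field of degree $m$ and rank $s$. We remove the subcanonical hypothesis
in characteristic zero, and show that it cannot be dropped in positive
characteristic. For complete intersections with arbitrary singularities we
obtain a bound for fields of every rank. It is optimal for hypersurfaces, and
it reads $r\leq m+1+\rho$ whenever the rank exceeds the dimension of the
singular locus, a range that cannot be enlarged.
\end{abstract}
\maketitle

\section{Introduction}

The Poincar\'e problem, which goes back to \cite{Po}, asks for bounds on the
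degrees of the equations of a variety invariant under a polynomial
differential equation. Even for plane curves such a bound must take
singularities into account. Cerveau and Lins Neto \cite{CeL} proved that a
nodal curve invariant under a foliation of degree $m$ has degree at most
$m+2$. Esteves and Kleiman \cite{EK2} allowed arbitrary singularities, and
measured them by the Castelnuovo--Mumford regularity of the singular locus of
the curve.

In higher dimension one considers a \emph{Pfaff field} of rank $b$ and degree
$m$, that is, a map $\eta\colon\Omega^b_{\pr}\to\O_{\pr}(m-b)$ on the
projective space $\pr:=\pr^n_k$ over an algebraically closed field $k$. In this
introduction $k$ has characteristic zero, unless we say otherwise. Let
$X\subset\pr$ be a reduced subscheme of pure dimension $s$, invariant under
$\eta$, with no component in the singular locus of $\eta$. Let $\Sigma_X$ be
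the singular locus of $X$, and set
$$
r:=\reg(X),\qquad \sigma:=\reg(\Sigma_X),\qquad \rho:=\max(0,\sigma-r+2).
$$
Building on \cite{E}, \cite{EK1} and \cite{EK2}, Cruz and Esteves treated the
case where $b=s$ and $X$ is arithmetically Cohen--Macaulay (a.C.M.). They
proved that $r\leq m+1+\max(1,\rho)$, and that
\begin{equation}\label{CE}
r\leq m+1+\rho
\end{equation}
if $X$ is also subcanonical, for instance a complete intersection; see
\cite{CE}, Thms.~4.2 and 4.4 and Cor.~4.5. They left open whether the
subcanonical hypothesis is needed. For $s=1$ they also gave conditions for
equality; see loc.~cit., Thm.~5.4.

Later, still for $b=s$, Corr\^ea and Jardim \cite{CJ} bounded the sectional
genus of invariant Gorenstein varieties that are smooth in codimension 1.
Chardin, Hassanzadeh, Polini, Simis and Ulrich \cite{CHPSU} gave bounds for
curves in terms of Tjurina numbers and Loewy multiplicities, using the
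$a$-invariant in place of the regularity when the curve is not a.C.M. They
also found the least degree of a vector field on a smooth or nodal, integral,
arithmetically Gorenstein curve.

For $b<s$, the regularity bounds known to us restrict the singularities.
Soares \cite{So} treated smooth hypersurfaces, and for smooth complete
intersections the bound $r\leq m+1$ can be read from Flenner's computation of
the cohomology of twisted forms \cite{Fl}. Brunella and Mendes \cite{BM} proved
that $\deg(X)\leq m+1+n-b$ for a normal-crossings hypersurface. For $b=1$,
Esteves \cite{E} extended this to a.C.M.~varieties that project onto such a
hypersurface. Vector fields on hypersurfaces with isolated singularities are
governed exactly by Dimca's theorem on defects of linear systems \cite{Di}.

Our main result, Theorem~\ref{main}, covers all ranks and all singularities. If
$X$ is a complete intersection, $d$ is the largest degree of its equations,
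and $1\leq b\leq s$, then
\begin{equation}\label{new}
r\leq m+1+\rho+\nu(\rho+r-d),\qquad\text{where }
\nu:=\max(0,\dim\Sigma_X-b+1).
\end{equation}
Thus \eqref{CE} holds for every rank $b>\dim\Sigma_X$, the case $b=s$ being
\cite{CE}, Cor.~4.5. If $b=\dim\Sigma_X$, every equation of $X$ has degree at
most $m+1+2\rho$. For a hypersurface we get
$$
\deg(X)\leq m+1+(n-b)\rho .
$$
This inequality contains that of Brunella and Mendes, and it is attained for
all $n$, $b$ and $\rho$.

One would like \eqref{new} to hold without the term $r-d$. It does not. For
each $b$ we construct complete intersections of codimension 2 in $\pr^{b+3}_k$
with $\dim\Sigma_X=b$ and $\rho\leq1$, for which $r-m$ is arbitrarily large;
see \ref{grid}. The first of them attains \eqref{new}. We do not know the best
coefficient of $r-d$ in general. In particular, if both $\nu$ and the
codimension are at least 2, then \eqref{new} bounds $d$ only in terms of $m$,
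$\rho$, $\nu$ and the other degrees.

For $b=s$ we settle the question raised in \cite{CE}. By Theorem~\ref{top},
Inequality \eqref{CE} holds for every a.C.M.~subscheme, and $\sigma$ may be
replaced by a number, never larger, that depends only on the part of
$\Sigma_X$ of dimension $s-1$. In fact the theorem bounds the index of
speciality of $X$ with no Cohen--Macaulay hypothesis. In characteristic
$p\geq3$, on the other hand, \cite{CE}, Thm.~4.2 becomes false without the
subcanonical hypothesis; see \ref{charp}. Theorem~\ref{exact} shows that the
refined bound is attained by some field on \emph{every} reduced subcanonical
a.C.M.~subscheme, and Theorem~\ref{equality} gives a criterion for equality
for all $s$.

Two ideas are used. The proof of \eqref{CE} in \cite{CE} goes through the
equality $h^s(\Omega^s_X)=1$, which may fail if $X$ is not subcanonical. We
replace it by an eigenvector argument on the sections of lowest degree of the
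dualizing sheaf. For lower ranks, we turn the $s$-forms that vanish on $X$ into
vector fields tangent to $X$, and use them to raise the rank of $\eta$. Global
fields of low degree need not exist, so we work instead with a bundle of local
fields whose cohomology is controlled by $\rho$.

Section 2 contains the lemmas on regularity. Section 3 relates $\rho$ to the
forms vanishing on $X$. Section 4 deals with fields of rank $s$, and Section 5
with fields of any rank. Section 6 contains the examples.

\section{Partial regularity}

Throughout, $V:=H^0(\O_\pr(1))$ and $0<s<n$. The sheaf of ideals of a closed
subscheme $Y$ is denoted by $\I_Y$ in $\pr$, and by $\I_{Y,X}$ in a subscheme
$X\supseteq Y$. The regularity $\reg(Y)$ is that of $\I_Y$. The empty scheme
has regularity $0$ and dimension $-1$. A hypothesis that the characteristic of
$k$ does not divide a positive integer is understood to hold in characteristic
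zero.

\begin{subsct}\label{level} (\textit{The level of a sheaf})
Following Arapura \cite{A}, we say that a coherent sheaf $\G$ on $\pr$ has
\emph{level at most} $u$, where $u\geq0$, if $H^i(\G(-i))=0$ for every $i>u$.
In that case $\G(1)$ has level at most $u$ as well, as one sees by tensoring
$\G$ with the Koszul resolution
$$
\cdots\to\textstyle\bigwedge^2V\ox\O_\pr(-1)\to V\ox\O_\pr\to\O_\pr(1)\to0.
$$
Hence $H^i(\G(t))=0$ whenever $i>u$ and $t\geq-i$.

Arapura showed that the level is subadditive on tensor products with a locally
free factor. The next lemma makes this principle available for sheaves that
are not locally free.
\end{subsct}

\begin{lemma}\label{cover}
Let $\K$ be a coherent sheaf on $\pr$ of level at most $1$. Then $\K$ is a
quotient of a locally free sheaf $\F$ with the following property: if a
coherent sheaf $\G$ has level at most $u$, then $\F\ox\G$ has level at most
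$u+1$.
\end{lemma}

\begin{proof}
Set $y:=h^1(\K(-1))$. A basis of $H^1(\K(-1))$ defines an extension
$$
0\to\K\to\K'\to\O_\pr(1)^y\to0
$$
whose boundary map $H^0(\O_\pr)^y\to H^1(\K(-1))$ is bijective. Since
$H^i(\O_\pr(1-i))=0$ for $i>0$, the sheaf $\K'$ is $0$-regular. So there is a
surjection $\O_\pr^x\to\K'$. Let $\F$ be the kernel of the composition
$\O_\pr^x\to\O_\pr(1)^y$. Then $\F$ is locally free and maps onto $\K$. For
each $\G$ and $i$ we have an exact sequence
$$
H^{i-1}(\G(1-i))^y\lra H^i(\F\ox\G(-i))\lra H^i(\G(-i))^x.
$$
Its outer terms vanish if $\G$ has level at most $u$ and $i>u+1$.
\end{proof}

\begin{subsct} (\textit{Top cohomology})
Let $X\subset\pr$ be a closed subscheme of pure dimension $s$, with dualizing
sheaf $\w_X$. Its \emph{index of speciality} is
$$
e(X):=\max\{t\mid H^s(\O_X(t))\neq0\}=\max\{t\mid H^0(\w_X(-t))\neq0\}.
$$
Recall that $X$ is a.C.M.~if $H^i(\I_X(t))=0$ for $1\leq i\leq s$ and all $t$.
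Then $H^0(\O_X)=k$ and $\reg(X)=e(X)+s+2$. If $X$ is also
\emph{subcanonical}, that is, if $\w_X$ is a twist of $\O_X$, then
$\w_X\cong\O_X(e(X))$. See \cite{CE}, Props.~2.4 and 2.6.

For a closed subscheme $\Sigma\subset\pr$ of dimension less than $s$, set
$$
\reg_s(\Sigma):=\inf\{a\in\mathbb Z\mid H^s(\I_\Sigma(t-s))=0
\text{ for all }t\geq a\}.
$$
Then $\reg_s(\Sigma)\leq\reg(\Sigma)$, and $\reg_s(\Sigma)=-\infty$ if
$\dim\Sigma<s-1$. For $s\geq2$ we have
$H^s(\I_\Sigma(t))\cong H^{s-1}(\O_\Sigma(t))$. So $\reg_s(\Sigma)$ is
unaffected by components of dimension less than $s-1$, embedded or not.
\end{subsct}

\begin{lemma}\label{topseq}
Let $X\subset\pr$ be of pure dimension $s$, and let $\Sigma\subset X$ be a
closed subscheme of smaller dimension. For each $t$ the sequence
$$
H^s(\I_\Sigma(t))\lra H^s(\I_{\Sigma,X}(t))\lra H^s(\O_X(t))\lra0
$$
is exact. If $X$ is a.C.M., its first map is injective.
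\end{lemma}

\begin{proof}
The second map is surjective because $\dim\Sigma<s$, and its kernel is the
image of $H^{s-1}(\O_\Sigma(t))$ under the boundary map. That boundary map
factors through $H^{s-1}(\O_\Sigma(t))\to H^s(\I_\Sigma(t))$, which is
surjective because $H^s(\O_\pr(t))=0$. This proves exactness. The last
assertion follows from $H^s(\I_X(t))=0$.
\end{proof}

\section{The singular locus}

\begin{subsct}\label{canonical} (\textit{The canonical map})
Let $X\subset\pr$ be reduced of pure dimension $s$. We recall some facts from
\cite{CE}, 3.1. The sheaf $\w_X$ is torsion-free of rank 1, and there is a
canonical map $\gamma\colon\Omega^s_X\to\w_X$, bijective on the smooth locus.
Let $\W$ be its image; it is $\Omega^s_X$ modulo torsion. The \emph{singular
locus} $\Sigma_X$ is defined by the annihilator of $\w_X/\W$. Thus
$$
\I_{\Sigma_X,X}\,\w_X\subseteq\W,
$$
with equality if $\w_X$ is invertible. If $X$ is the complete intersection of
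$f_1,\dots,f_c$, then $\gamma$ is exterior multiplication by
$df_1\wedge\dots\wedge df_c$. In that case $\Sigma_X$ is cut out on $X$ by the
maximal minors of the Jacobian matrix, and $X-\Sigma_X$ is the smooth locus.

For a union $Y$ of irreducible components of $X$, let $\gamma_Y$ be the
composition $\Omega^s_X\to\Omega^s_Y\to\w_Y\to\w_X$. It agrees with $\gamma$ at
the generic points of $Y$, and vanishes at the other generic points of $X$. We
shall use the following fact: \emph{if the characteristic of $k$ does not
divide $\deg(Y)$, then the composition}
\begin{equation}\label{trace}
H^s(\Omega^s_\pr)\lra H^s(\Omega^s_X)\xrightarrow{\ \gamma_Y\ }H^s(\w_X)
\end{equation}
\emph{is nonzero.} Indeed, the trace $H^s(\w_X)\to k$ takes the image of
$c_1(\O_\pr(1))^s$ to $\pm\deg(Y)$. This follows by projecting $Y$ finitely and
separably onto $\pr^s_k$; see \cite{Lp}, Thm.~0.1, and the proof of \cite{EK1},
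Prop.~2.2.
\end{subsct}

\begin{prop}\label{K}
Let $X\subset\pr$ be reduced, a.C.M.~and subcanonical, of dimension $s$. Set
$r:=\reg(X)$, $\sigma:=\reg(\Sigma_X)$ and $\rho:=\max(0,\sigma-r+2)$. If
$\rho=0$, assume that the characteristic of $k$ does not divide $\deg(X)$. Let
$\K$ be the kernel of the surjection $\Omega^s_\pr\to\W$. Then $\K(s+1+\rho)$
has level at most $1$.
\end{prop}

\begin{proof}
Put $a:=s+1+\rho$ and $e:=r-s-2$, so that $\W\cong\I_{\Sigma_X,X}(e)$. By
Bott's formula $\Omega^s_\pr$ is $(s+1)$-regular. So it is enough to show that
\begin{equation}\label{onto}
H^{i-1}(\Omega^s_\pr(a-i))\lra H^{i-1}(\W(a-i))
\end{equation}
is surjective for each $i\geq2$. If $i>s+1$, the target is zero.

Suppose $2\leq i\leq s$, and set $t:=e+a-i$. Then $t\geq\sigma-(i-1)$. Hence
both ends of the exact sequence
$$
H^{i-1}(\I_{\Sigma_X}(t))\lra H^{i-1}(\I_{\Sigma_X,X}(t))\lra H^i(\I_X(t))
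$$
vanish, and the target of \eqref{onto} is again zero.

Finally, suppose $i=s+1$. Since $e+\rho\geq\sigma-s$, Lemma~\ref{topseq} gives
$H^s(\W(\rho))\cong H^s(\w_X(\rho))$, which is dual to $H^0(\O_X(-\rho))$. This
space is zero if $\rho>0$. If $\rho=0$ it has dimension 1, and \eqref{onto} is
nonzero by \eqref{trace}.
\end{proof}

The following criterion will serve to estimate $\rho$ in examples.

\begin{lemma}\label{rho1}
Let $X\subset\pr$ be reduced, a.C.M.~and subcanonical, of dimension $s$. If
$H^i(\W(t))=0$ for all $i,t>0$, then $\reg(\Sigma_X)\leq\reg(X)-1$.
\end{lemma}

\begin{proof}
Set $r:=\reg(X)$. The group $H^i(\I_{\Sigma_X}(r-1-i))$ injects into
$H^i(\W(s+1-i))$ if $1\leq i\leq s$, because $X$ is a.C.M. It injects into
$H^i(\O_\pr(r-1-i))$ if $i>s$, because $\dim\Sigma_X<s$. In both cases it is
zero.
\end{proof}

\section{Pfaff fields of maximal rank}

\begin{subsct} (\textit{Pfaff fields})
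A Pfaff field $\eta\colon\Omega^b_\pr\to\O_\pr(m-b)$ of rank $b$ and degree $m$
is the same as a global section of $\bigwedge^bT_\pr(m-b)$. Its \emph{singular
locus} $\S$ is the zero scheme of this section. A closed subscheme $X$ is
\emph{invariant} if $\eta$ induces a map
$\varphi\colon\Omega^b_X\to\O_X(m-b)$. For reduced $X$ this means that
$\eta(x)$ lies in $\bigwedge^bT_xX$ at every smooth point $x$ of $X$.

For $X$ reduced of pure dimension $s$, set
$$
\rho_s(X):=\max(0,\ \reg_s(\Sigma_X)-e(X)-s).
$$
If $X$ is a.C.M., then $\rho_s(X)\leq\max(0,\reg(\Sigma_X)-\reg(X)+2)$. Also,
$\rho_s(X)=0$ if $X$ is smooth in codimension 1.
\end{subsct}

\begin{theorem}\label{top}
Let $X\subset\pr$ be a reduced subscheme of pure dimension $s$. Assume that the
characteristic of $k$ does not divide the degree of any nonempty union of
irreducible components of $X$. If $X$ is invariant under a Pfaff field of rank
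$s$ and degree $m$ whose singular locus contains no component of $X$, then
$$
e(X)+s+2\leq m+1+\rho_s(X).
$$
In particular, suppose that $X$ is a.C.M., and set $r:=\reg(X)$ and
$\sigma:=\reg(\Sigma_X)$. Then $r\leq m+1+\max(0,\sigma-r+2)$.
\end{theorem}

\begin{proof}
Set $e:=e(X)$ and $\ell:=e+s-m$. Suppose the inequality fails, that is,
$\ell\geq\rho_s(X)$. Then $\ell\geq0$ and $H^s(\I_{\Sigma_X}(e+\ell))=0$. By
Lemma~\ref{topseq} and duality, restriction gives a bijection
\begin{equation}\label{extend}
H^0(\w_X(-e-\ell))\lra\Hom(\I_{\Sigma_X,X}(e+\ell),\w_X).
\end{equation}

The support of a nonzero section of $\w_X(-e)$ is a union of components of $X$.
Choose a nonzero global section $\alpha$ whose support $Y$ is minimal, and let
$U\subseteq H^0(\w_X(-e))$ be the space of sections supported in $Y$. Every
nonzero element of $U$ has support equal to $Y$.

Let $\varphi\colon\Omega^s_X\to\O_X(m-s)$ be the induced field, and consider
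$\alpha\varphi\colon\Omega^s_X\to\w_X(-\ell)$. Since $\gamma$ is generically
bijective, $\alpha\varphi=f\gamma$ for a unique rational section $f$ of
$\O_X(-\ell)$. It is nonzero at the generic points of $Y$ and zero at the
other generic points. Moreover $f\W\subseteq\w_X(-\ell)$.

Let $\beta\in U$. Multiplication by $\beta$ takes $\I_{\Sigma_X,X}(e)$ into
$\W$. So multiplication by $f\beta$ takes $\I_{\Sigma_X,X}(e+\ell)$ into
$\w_X$. By \eqref{extend}, the rational section $f\beta$ lies in
$H^0(\w_X(-e-\ell))$. Since $f\alpha\neq0$, the definition of $e$ forces
$\ell=0$. Thus $f$ is a rational function, and $fU\subseteq U$.

As $U$ has finite dimension, multiplication by $f$ has an eigenvector in $U$,
with eigenvalue $\lambda$, say. The eigenvector has support $Y$. Hence
$f=\lambda$ on all of $Y$, and $\lambda\neq0$. Therefore
$\alpha\varphi=\lambda\gamma_Y$. But the composition of
$\Omega^s_\pr\to\Omega^s_X$ with $\alpha\varphi$ factors through
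$\O_\pr(m-s)$, and $H^s(\O_\pr(m-s))=0$. So the map \eqref{trace} is zero, a
contradiction.
\end{proof}

\begin{theorem}\label{exact}
Let $X\subset\pr$ be reduced, a.C.M.~and subcanonical, of dimension $s$ and
regularity $r$. Assume that the characteristic of $k$ does not divide
$\deg(X)$. Then the least degree of a Pfaff field of rank $s$ that leaves $X$
invariant, and does not vanish identically on $X$, is $r-1-\rho_s(X)$.
\end{theorem}

\begin{proof}
Set $e:=r-s-2$, and identify $\w_X$ with $\O_X(e)$. Given $m$, put
$\ell:=r-2-m$ and
$$
\Phi_m:=\Hom(\Omega^s_X,\O_X(m-s))=\Hom(\W(\ell),\w_X).
$$
By duality and Lemma~\ref{topseq},
\begin{equation}\label{dim}
\dim\Phi_m=h^s(\I_{\Sigma_X}(e+\ell))+h^0(\O_X(-\ell)).
\end{equation}
Suppose $\ell\geq\rho_s(X)$. Then $\Phi_m=0$, unless $\ell=0$, in which case
$\Phi_m=k\gamma$. By \eqref{trace}, no Pfaff field on $\pr$ induces $\gamma$.
So there is no field as in the statement of degree less than $r-1-\rho_s(X)$.

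Now let $\ell=\rho_s(X)-1$. If $\rho_s(X)=0$, the second summand in \eqref{dim}
is positive. Otherwise $e+\ell=\reg_s(\Sigma_X)-s-1$, and the first summand is
positive. Thus $\dim\Phi_m\geq1$, and $\dim\Phi_m\geq2$ if $\ell=0$.

Put $t:=m-s=e-\ell$. The space $\Phi_m$ is contained in
$H^0(\bigwedge^sT_\pr(t)|_X)$, and the obstruction to lifting its elements to
$\pr$ is a linear map to $B:=H^1(\bigwedge^sT_\pr\ox\I_X(t))$. Tensor the
sequences
$$
0\to\textstyle\bigwedge^{i-1}T_\pr\to\bigwedge^iV^*\ox\O_\pr(i)\to
\bigwedge^iT_\pr\to0,\qquad i=1,\dots,s,
$$
with $\I_X(t)$. Since $X$ is a.C.M., the boundary maps embed $B$ in the kernel
of
$$
H^{s+1}(\I_X(t))\lra V^*\ox H^{s+1}(\I_X(t+1)).
$$
This map is dual to the multiplication $V\ox A_{\ell-1}\to A_\ell$, where $A$
is the homogeneous coordinate ring of $X$ if $s<n-1$, and that of $\pr$ if
$s=n-1$. Hence $B=0$ if $\ell\neq0$, and $\dim B\leq1$ if $\ell=0$. In either
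case some nonzero element of $\Phi_m$ lifts.
\end{proof}

\begin{theorem}\label{equality}
Let $X$ be as in Theorem~\ref{exact}. Assume that $X$ is invariant under a
Pfaff field of rank $s$ and degree $m$ whose singular locus $\S$ has dimension
less than $s$. If $r\geq(n-s+1)m+2$, then $r=m+1+\rho_s(X)$.
\end{theorem}

\begin{proof}
Set $e:=r-s-2$. The nonzero sheaf $\I_\S(m+1)$ is a quotient of
$\Omega^s_\pr(s+1)$, so it is globally generated; also $m\geq0$, by \cite{CE},
4.1. Since $\dim\S<s$, general sections of it cut out a complete intersection
$\Gamma\supseteq\S$ of dimension $s-1$, and
$$
\reg(\Gamma)=(n-s+1)m+1\leq r-1.
$$
Let $t>e$. Then $H^s(\I_\Gamma(t))=0$. As $\I_{\S\cap X}/\I_\Gamma$ is
supported in dimension less than $s$, also $H^s(\I_{\S\cap X}(t))=0$. By
Lemma~\ref{topseq}, $H^s(\I_{\S\cap X,X}(t))=0$.

The induced field is generically bijective, so its image is $\Omega^s_X$ modulo
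torsion. That is,
$$
\I_{\S\cap X,X}(m-s)\cong\W\cong\I_{\Sigma_X,X}(e).
$$
By Lemma~\ref{topseq} again, $H^s(\I_{\Sigma_X}(t))=0$ for all $t>2e+s-m$. Thus
$\reg_s(\Sigma_X)-e-s\leq r-1-m$. Since $r-1-m>0$, we get
$\rho_s(X)\leq r-1-m$. Theorem~\ref{exact} gives the opposite inequality.
\end{proof}

\begin{remark}
This proof adapts that of \cite{CE}, Thm.~5.4. If $s=1$ and $m\geq1$, one may
take $\Gamma:=\S$, whose regularity is $mn-n+2$ by loc.~cit., Prop.~5.2. So for
curves equality holds as soon as $r\geq mn-n+3$.
\end{remark}

\section{Pfaff fields of any rank}

\begin{subsct}\label{setup} (\textit{Complete intersections})
In this section $X\subset\pr$ is a reduced complete intersection of dimension
$s$, defined by forms $f_1,\dots,f_c$ of degrees
$$
2\leq d_1\leq\dots\leq d_c=:d,\qquad c=n-s.
$$
Its regularity is $r=1+\sum(d_i-1)$, and $\w_X\cong\O_X(e)$ with $e=r-s-2$.
Nothing is lost by excluding linear equations. Indeed, if $X$ lies in a
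hyperplane $H$, then a splitting $T_\pr|_H\to T_H$ turns a Pfaff field leaving
$X$ invariant into one on $H$ with the same restriction to $X$.

Set $\E:=\bigoplus\O_\pr(1-d_i)$. The Jacobian matrix is a map
$\E\to V\ox\O_\pr$. For $j\geq0$ it induces a complex $L$ on $\pr$,
$$
0\to L_j\to\dots\to L_1\to L_0\to0,\qquad
L_i:=D^i\E\ox\textstyle\bigwedge^{j-i}V,
$$
where $D^i$ is the $i$-th divided power and $L_i$ lies in cohomological degree
$-i$. Since $d_1\geq2$, the dual $L_i^\vee$ is a sum of sheaves $\O_\pr(l)$
with $l\geq i$. Let $\M$ be the cokernel of $L_1|_X\to L_0|_X$; for $j=0$ it is
$\O_X$. The Euler sequence gives an inclusion $\Omega^j_\pr(j)\subseteq L_0$.

The complex $L|_X$ is the standard resolution of an exterior power; see
Lebelt \cite{Le}. We include the proof of what we need.
\end{subsct}

\begin{lemma}\label{resolution}
Suppose $j<s-\dim\Sigma_X$. Then $L|_X$ is a resolution of $\M$, and $\M$ is
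torsion-free. On $X-\Sigma_X$ the map $\Omega^j_\pr(j)|_X\to\M$ induces an
injection $\Omega^j_X(j)\to\M$.
\end{lemma}

\begin{proof}
On $X-\Sigma_X$ we have inclusions of subbundles
$\E|_X\subset\Omega^1_\pr(1)|_X\subset V\ox\O_X$, the first with quotient
$\Omega^1_X(1)$. So there $L|_X$ resolves the locally free sheaf
$\M=\bigwedge^j\big((V\ox\O_X)/\E|_X\big)$, which contains $\Omega^j_X(j)$.

At a point $x\in\Sigma_X$, closed or not, $\O_{X,x}$ has depth at least
$s-\dim\Sigma_X>j$. The acyclicity lemma, \cite{PS}, Lemme 1.8, says that a
complex of finite free modules over a local ring, of length at most the depth
of the ring, is a resolution if its higher homology has finite length. If the
higher homology of $L|_X$ were nonzero, this would give a contradiction at a
generic point of its support. So $L|_X$ is a resolution. By the
Auslander--Buchsbaum formula, $\M_x$ has positive depth at each
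$x\in\Sigma_X$. Thus the associated points of $\M$ are generic points of $X$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a reduced complete intersection as in \ref{setup}. Assume that $X$
is invariant under a Pfaff field $\eta$ of degree $m$ and rank $b$, where
$1\leq b\leq s$, and that $\eta$ does not vanish identically on $X$. Set
$$
\sigma:=\reg(\Sigma_X),\quad\rho:=\max(0,\sigma-r+2),\quad
\nu:=\max(0,\dim\Sigma_X-b+1).
$$
If $\rho=0$, assume that the characteristic of $k$ does not divide $\deg(X)$.
Then
$$
r\leq m+1+\rho+\nu(\rho+r-d).
$$
\end{theorem}

\begin{proof}
Put $\mu:=\rho+r-d$ and $j:=s-b-\nu$. Then $0\leq j<s-\dim\Sigma_X$, so
Lemma~\ref{resolution} applies to the corresponding $L$ and $\M$. Suppose the
inequality fails. After multiplying $\eta$ by a form that vanishes on no
component of $X$, we may assume that
\begin{equation}\label{border}
r=m+2+\rho+\nu\mu .
\end{equation}
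We shall construct a nonzero map to $\M(e)$, and then show by duality that it
is zero.

Let $Z$ be the complete intersection of $f_1,\dots,f_{c-1}$, with $Z=\pr$ if
$c=1$. It has dimension $s+1$, so
\begin{equation}\label{HZ}
H^s(\O_Z(e))=0.
\end{equation}
For $i<c$, the differential $df_i$ is a section of $\Omega^1_\pr(d_i)|_Z$.
Exterior multiplication by $df_1\wedge\dots\wedge df_{c-1}$, followed by the
isomorphism $\Omega^{n-1}_\pr\cong T_\pr(-n-1)$, gives a map
$$
\Omega^s_\pr(s+1+\rho)\lra T_\pr(\mu-1)|_Z .
$$
Let $\K$ be the kernel of $\Omega^s_\pr\to\W$. By Proposition~\ref{K}, we may
choose a surjection $\F\to\K(s+1+\rho)$ as in Lemma~\ref{cover}. Composing, we
obtain
$$
\delta\colon\F\lra T_\pr(\mu-1)|_Z .
$$

At a smooth point $x$ of $X$, the image of the fiber of $\delta$ is $T_xX$. To
see this, complete $f_1,\dots,f_c$ to a system of local coordinates by
$y_1,\dots,y_s$. The image of $\K$ in the fiber of $\Omega^s_\pr$ is spanned by
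the coordinate $s$-forms that involve some $df_i$. Those that involve a $df_i$
with $i<c$ are sent to zero. The others are the forms
$df_c\wedge\bigwedge_{h\neq l}dy_h$, which are sent to nonzero multiples of the
vectors $\partial/\partial y_l$.

Set $\G:=\F^{\ox\nu}$. Contraction of forms with polyvectors defines a map
$$
\G\ox\Omega^s_\pr\lra\Omega^j_\pr(m-b+\nu(\mu-1))|_Z,\qquad
u_1\ox\dots\ox u_\nu\ox\xi\longmapsto
\iota_{\eta\wedge\delta u_1\wedge\dots\wedge\delta u_\nu}\,\xi .
$$
By \eqref{border} we have $m-b+\nu(\mu-1)+\rho=e+j$. So, twisting by $\rho$ and
using $\Omega^j_\pr(j)\subseteq L_0$, we get a map
$$
\Psi\colon\G\ox\Omega^s_\pr(\rho)\lra L_0(e)|_Z .
$$

Compose $\Psi$ with $L_0(e)|_Z\to\M(e)$. On $X-\Sigma_X$ the polyvectors
$\eta\wedge\delta u_1\wedge\dots\wedge\delta u_\nu$ are tangent to $X$. So
there the composition takes values in $\Omega^j_X(e+j)\subseteq\M(e)$, and
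depends only on the restriction of $\xi$ to $X$. As $\M$ is torsion-free, the
composition kills $\G\ox\K(\rho)$, and induces
$$
\psi\colon\G\ox\W(\rho)\lra\M(e).
$$
This map is nonzero. Indeed, take a smooth point $x$ of $X$ with
$\eta(x)\neq0$. Since $b+\nu\leq s$ and the fiber of $\delta$ has image $T_xX$,
we can choose the $u_i$ so that
$\eta\wedge\delta u_1\wedge\dots\wedge\delta u_\nu$ is nonzero at $x$. Its
contraction with a generator of $\Omega^s_X$ is then nonzero.

Since $L|_X$ is a finite locally free resolution of $\M$, Serre duality on the
Cohen--Macaulay scheme $X$ identifies $\Hom(\G\ox\W(\rho),\M\ox\w_X)$ with the
dual of the hypercohomology group $\HH^s(L^\vee\ox\G\ox\W(\rho))$. Explicitly,
$\psi$ corresponds to the nonzero functional
\begin{align*}
\lambda\colon\HH^s(L^\vee\ox\G\ox\W(\rho))
&\xrightarrow{\ \psi\ }\HH^s(L^\vee\ox\M(e))\\
&\ \cong\ \HH^s(L^\vee\ox L(e)|_X)\lra H^s(\O_X(e))\cong k,
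\end{align*}
the last arrow being induced by the evaluation $L^\vee\ox L\to\O_\pr$. Consider
the natural map
$$
\pi\colon\HH^s(L^\vee\ox\G\ox\Omega^s_\pr(\rho))\lra
\HH^s(L^\vee\ox\G\ox\W(\rho)).
$$
By the construction of $\psi$, the composition $\lambda\pi$ is induced by the
following maps of complexes on $\pr$:
$$
L^\vee\ox\G\ox\Omega^s_\pr(\rho)\xrightarrow{\ \Psi\ }L^\vee\ox L_0(e)|_Z
\to L^\vee\ox L(e)|_Z\to\O_Z(e)\to\O_X(e).
$$
Hence $\lambda\pi=0$, by \eqref{HZ}.

To reach a contradiction we show that $\pi$ is surjective. It is enough to show
that $\HH^{s+1}(L^\vee\ox\G\ox\K(\rho))=0$, and hence that
\begin{equation}\label{last}
H^{s+1-i}(L_i^\vee\ox\G\ox\K(\rho))=0\qquad\text{for }0\leq i\leq j.
\end{equation}
By Proposition~\ref{K} and Lemma~\ref{cover}, the sheaf
$\N:=\F^{\ox\nu}\ox\K(s+1+\rho)$ has level at most $\nu+1$. The group in
\eqref{last} is a sum of groups $H^{s+1-i}(\N(l-s-1))$ with $l\geq i$. Here
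$$
s+1-i\geq b+\nu+1>\nu+1\qquad\text{and}\qquad l-s-1\geq-(s+1-i).
$$
So these groups vanish by \ref{level}.
\end{proof}

\begin{cor}\label{degrees}
Keep the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item If $\dim\Sigma_X<b$, then $d_1+\dots+d_c\leq m+c+\rho$.
\item If $\dim\Sigma_X=b$, then $d_i\leq m+1+2\rho$ for every $i$.
\item If $X$ is a hypersurface, then
$$
\deg(X)\leq m+1+(\nu+1)\rho\leq m+1+(n-b)\rho.
$$
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\nu=0$, and in the second $\nu=1$. In the third, $r=d$ and
$\dim\Sigma_X\leq n-2$.
\end{proof}

\begin{remark}
Let $X$ be a normal-crossings hypersurface in characteristic zero. The conormal
lines of the branches through a point are independent, so $\W$ is the direct
image of the canonical sheaf of the normalization of $X$, which is smooth.
Kodaira vanishing and Lemma~\ref{rho1} give $\rho\leq1$. Thus
Corollary~\ref{degrees} recovers the bound $\deg(X)\leq m+1+n-b$ of \cite{BM}.
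\end{remark}

\section{Examples}

\begin{subsct} (\textit{The bound for hypersurfaces is attained})
Assume $k$ has characteristic zero. Given $u\geq1$ and $1\leq b<n$, set
$$
f:=x_0\prod_{i=1}^n(x_i^u-x_0^u),\qquad
\theta_i:=(x_i^u-x_0^u)\,\partial/\partial x_i\quad(1\leq i\leq n).
$$
The hypersurface $X$ defined by $f$ is reduced of degree $d=nu+1$, and the
$\theta_i$ are tangent to it. The determinant of the Euler field and the
$\theta_i$ is $f$. So, by Saito's criterion \cite{Sa}, these fields are a basis
of the module of derivations preserving $(f)$. Hence the syzygies of the
partial derivatives of $f$ form a free module, with $n$ generators whose
entries have degree $u$. The Jacobian ideal is therefore saturated, of
regularity $d+u-2$. Thus $\rho=u$.

The field $\theta_1\wedge\dots\wedge\theta_b$ has degree $m=bu$, and does not
vanish identically on the component $x_n=x_0$. We have $d=m+1+(n-b)\rho$.

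For $\rho=0$, take $f$ to be a general form of degree $d\geq2$. The contraction
of $df$ with a general constant $(b+1)$-vector is a field of rank $b$ and
degree $d-1$, tangent to $X$ and nonzero on it. So equality occurs in this case
as well.
\end{subsct}

\begin{subsct}\label{grid} (\textit{The term $r-d$ cannot be dropped})
Assume $k$ has characteristic zero. On a smooth quadric $q=0$ in $\pr^3_k$,
choose three lines from each ruling. Their union $C$ is the complete
intersection of $q$ and a product $h$ of three linear forms. In the Pl\"ucker
space the two rulings are smooth conics lying in complementary planes. So the
Pl\"ucker vectors of the six lines are linearly independent.

Fix $b,u\geq1$, and set $n:=b+3$. Let $g=(g_0,\dots,g_3)$ be general forms of
degree $u$ on $\pr$, and define $X$ by $q(g)=h(g)=0$. The six lines give rise
to the components $X_1,\dots,X_6$ of $X$. These are smooth complete
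intersections of type $(u,u)$ and dimension $s=b+1$. All of them contain the
nonempty smooth complete intersection $B$ defined by $g=0$. Near a point of
$B$, the scheme $X$ is the preimage of the affine cone over $C$ under a smooth
map. So $X$ is generically reduced, and hence reduced.

We claim that $\Omega^s_\pr\to\bigoplus\Omega^s_{X_i}$ is surjective. By
Nakayama's lemma, we must check that at each point the conormal planes of the
$X_i$ through it have independent Pl\"ucker vectors. On $B$ this is the
independence noted above. A point off $B$ lies on at most two of the $X_i$.
If it lies on two, they meet along a smooth complete intersection of
codimension 3, so their conormal planes are distinct. This proves the claim.

It follows that $\W\cong\bigoplus\w_{X_i}$. So $\rho\leq1$, by
Lemma~\ref{rho1}. Also $\dim\Sigma_X=b$, whence $\nu=1$.

The form $dg_0\wedge\dots\wedge dg_3$ on $k^{n+1}$ corresponds to a $b$-vector
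field with coefficients of degree $4u-4$. Where $g$ is submersive, this field
is nonzero and spans the tangent space to the fiber of $g$. If moreover
$g\neq0$, that space does not contain the Euler vector. Thus we obtain a Pfaff
field on $\pr$ of rank $b$ that leaves $X$ invariant and vanishes on none of
the $X_i$. We have
$$
m=4u-4,\qquad r=5u-1,\qquad d=3u.
$$
So $r-m=u+3$ is unbounded, while $n$ is fixed and $\rho\leq1$. Hence, when
$b=\dim\Sigma_X$, no function of $n$ and $\rho$ bounds $r-m$. For $u=1$,
Theorem~\ref{main} reads $4\leq2+2\rho$, and is an equality.
\end{subsct}

\begin{subsct}\label{charp}
(\textit{The subcanonical hypothesis in positive characteristic})
Let $k$ have characteristic $p\geq3$, and let $x,y,z,w$ be coordinates on
$\pr^3_k$. In the plane $z=0$ take a curve $Y$ of degree $p$, with equation
$f(x,y,w)$, whose only singularity is an ordinary node at $o:=(0:0:0:1)$. Let
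$X$ be the union of $Y$ and the line $x=y=0$. Write $f=xg+yh$. The ideal of $X$
is $(xz,yz,f)$, generated by the maximal minors of
$$
\begin{pmatrix}y&-x&0\\ g&h&-z\end{pmatrix}.
$$
So $X$ is a.C.M., of degree $p+1$ and regularity $r=p$.

At $o$ the curve $X$ has three smooth branches with independent tangents. There
$\w_X$ consists of the forms with at most simple poles on the branches and
residues of sum zero, and $\W$ of the forms without poles. Hence $\Sigma_X$ is
the reduced point $o$, and $\sigma=1\leq r-2$.

Since $xf_x+yf_y+wf_w=0$, the gradient of $f$ is the cross product of $(x,y,w)$
with a vector $(A,B,C)$ of forms of degree $p-2$. The field
$\theta:=A\partial_x+B\partial_y+C\partial_w$ kills $f$, and $o$ is the only
point of $Y$ where it is radial. In particular $A,B\in(x,y)$. So, for general
$\lambda\in k$, the field $\theta+\lambda z^{p-2}\partial_z$ leaves $X$
invariant and vanishes on neither component. It has degree $m=p-2$.

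Thus $r=m+2$, although $\sigma\leq r-2$ and $p$ does not divide $\deg(X)$. So
\cite{CE}, Thm.~4.2 fails without the subcanonical hypothesis, and the
condition on the characteristic in Theorem~\ref{top} cannot be imposed on
$\deg(X)$ alone.

In characteristic zero, the curve $X$ built from a one-nodal plane curve of any
degree $r\geq3$ still has $\sigma\leq r-2$. Since $\W$ is the direct image of
the canonical sheaf of the normalization, $h^1(\Omega^1_X)=2$. So \cite{CE},
Thm.~3.2 does need the subcanonical hypothesis, even though the bound deduced
from it does not.
\end{subsct}

\end{document}
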